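# Quenched Large Deviation Principles for Random Projections of $\ell_p^n$ Balls: All Exponents and All Growth Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the projection of a uniform point of the $\ell_p^n$ ball onto a frozen Haar-distributed $k_n$-frame, where $k_n\to\infty$. Lopatto, Ramanan and Xie proved a quenched large deviation principle (LDP) for $2\le p<\infty$ and $k_n=o(n)$. We remove both restrictions. For $1<p<2$, the speed changes from $n$ to $n^pk_n^{-p/2}$ at $k_n\asymp n^{2-2/p}$, and we find the rate function below, at and above this threshold. For $2<p\le\infty$ and $k_n$ proportional to $n$, we prove an LDP with speed $n$ whose rate function is given by a Parisi-type formula. For $p=1$ the threshold is $\log n$. Up to it, the quenched LDP holds in probability but can fail almost surely.

## 1. Introduction

### 1.1. Background and Motivation

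Typical low-dimensional projections of an isotropic convex body are nearly Gaussian, whatever the body. Their large deviations, in contrast, depend on its geometry. The basic test case is
$$\mathbb B_p^n=\{y\in\mathbb R^n:\|y\|_p\le n^{1/p}\}.$$
An LDP for the projection of a uniform point of $\mathbb B_p^n$ is *annealed* if the projection matrix is averaged over, and *quenched* if it is frozen.

The annealed theory was developed in [GKR] for one-dimensional projections, and in [APT, KLR] for sublinear and linear growth of the dimension $k_n$. Quenched LDPs were proved in [GKR] for $k_n=1$, and in [KR] for fixed dimension and $p\ge2$. The closest work to ours is that of Lopatto, Ramanan and Xie [LRX], which treats $2\le p<\infty$ with $k_n\to\infty$ and $k_n=o(n)$. They left open the case $1<p<2$, for which they predicted a change of speed, and the case of linear growth. The recent paper [GPT] concerns a different question, namely deviations of the shape of the projected ball in fixed dimension.

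We solve both open problems and also cover $p=1$ and $p=\infty$. We know of no earlier quenched LDP in growing dimension for $p<2$, or for linear growth with $p\ne2$.

For $p>2$, the linear case is a spin glass problem: the squared norm of the projection is an orthogonally invariant quadratic Hamiltonian with continuous spins. For Ising spins, the limiting free energy of such models was found in [O3]. We use instead the spherical perceptron. Its free energy was predicted in [GR] and established in [AL, O1]. It was extended to bi-orthogonally invariant disorder in [O2], and to random Lipschitz potentials by Fu and Sohn (see the account in [CM, §1.2]).

### 1.2. Proof Techniques

We use the state space of Comets and Dembo [CD] and the covering argument of [LRX].

For $p<2$, a deviation can be produced by tilting all the coordinates or by making a few of them large, as for weighted sums with heavy tails [GRR]. The two mechanisms compete when $k_n\asymp n^{2-2/p}$, which is the Dvoretzky dimension of the dual space. A Gaussian comparison with sharp constant captures both.

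For $p>2$, we introduce an auxiliary unit vector in the random subspace. Integrating out the point of the ball then leaves a spherical perceptron. Its free energy is differentiable, so a Gärtner–Ellis argument applies, as in [CI]. This yields only a convolution of the desired entropy with the entropy of a spherical cap. The main new step is to invert this convolution. The inversion recovers the entropy above the typical norm, and the orthogonal complement of the subspace supplies the rest.

We need the perceptron formula for random potentials of quadratic growth, and Appendix A proves that version. We claim no novelty for the formula itself. Our upper bound follows the contact-point method of Mourrat [M], as adapted in [O1]. Our lower bound is a cavity argument [ASS], shortened by a Jensen inequality for equators.

### 1.3. Definitions

We write $|\cdot|$ for the Euclidean norm, $p'$ for the conjugate exponent of $p$, and $\omega$ for the uniform probability measure on a sphere. The letters $g,h$ denote independent standard Gaussian variables.

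Throughout, we assume
$$k_n\to\infty,\qquad k_n<n,\qquad k_n/n\to\lambda\in[0,1].$$
When $p<2$, we also assume $k_n/k_n^*\to\vartheta\in[0,\infty]$, where $k_n^*=n^{2/p'}$ for $p>1$ and $k_n^*=\log n$ for $p=1$. These limits always exist along subsequences.

Let $\sigma_n$ be the Haar measure on the set of $n\times k_n$ matrices with orthonormal columns. Let $\sigma$ be any probability measure on sequences $(a^{(n)})$ with marginals $\sigma_n$. We usually omit the index $n$. For $Y$ uniform on $\mathbb B_p^n$, set
$$W=n^{-1/2}a^{\mathsf T}Y.$$
The symbols $\mathbb P,\mathbb E$ refer to $Y$ with $a$ fixed, while $\mathbf E$ averages over the disorder.

The state space is
$$\mathcal X=\{(w,r)\in\ell^2\times\mathbb R_+:\ |w_1|\ge|w_2|\ge\cdots,\ |w|\le r\},$$
with metric $\|w-w'\|_\infty+|r-r'|$. Let $\Pi(x)=([x],|x|)$, where $[x]$ lists the coordinates of $x$ in decreasing order of modulus, padded with zeros. Unlike [LRX], we impose no rule on ties in the definition of $\mathcal X$. Since $|w_j|\le r/\sqrt j$, the sets $\{r\le A\}$ are then compact.

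### 1.4. Main Result

There are four regimes.

| Regime | Range | Speed $s_n$ |
|---|---|---|
| (A) | $1<p<2$, $\vartheta<\infty$ | $n$ |
| (B) | $1\le p<2$, $\vartheta=\infty$ | $n^pk_n^{-p/2}$ |
| (C) | $2\le p\le\infty$ | $n$ |
| (D) | $p=1$, $\vartheta<\infty$ | $n/\sqrt{\log n}$ |

In each regime the rate function has the form
$$\mathcal I(w,r)=J\big(|w|,\sqrt{r^2-|w|^2}\big),$$
and we now define $J$ on $\mathbb R_+^2$. Let
$$v_p=\lim_n n^{-1}\log\operatorname{vol}\mathbb B_p^n=\log\big(2(pe)^{1/p}\Gamma(1+1/p)\big),$$
$$\Lambda(\theta,\gamma,c)=\log\int_{\mathbb R}\exp\Big(\theta y+\gamma y^2-\frac cp(|y|^p-1)\Big)dy-v_p .$$
For $p=\infty$, take $v_p=\log2$, integrate over $[-1,1]$, and omit the term containing $c$.

**Regime (A).** Set $J(t,d)=\sup_{\theta\in\mathbb R^2,\,c>0}\{\theta_1t+\theta_2d-F(\theta_1,\theta_2,c)\}$, where
$$F(\theta_1,\theta_2,c)=\mathbf E\Lambda(\theta_1h+\theta_2g,0,c)+\frac{c^{1-p'}}{p'}\big|\sqrt\vartheta\,\theta_2\big|^{p'}.$$

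**Regime (B).** Let $\mu_p=p^{2/p}\Gamma(3/p)/\Gamma(1/p)$. Set $J(0,d)=\frac1p(d^2-\lambda\mu_p)^{p/2}$ for $d^2\ge\lambda\mu_p$, and $J=\infty$ elsewhere.

**Regime (C).** For $p=2$, set
$$J(t,d)=-\frac\lambda2\log\frac{d^2}{\lambda}-\frac{1-\lambda}2\log\frac{1-t^2-d^2}{1-\lambda}$$
if $t^2+d^2\le1$, omitting a term whose coefficient vanishes. Set $J=\infty$ otherwise.

For $p>2$ we need the perceptron functional. A *path* is a step function $q$ equal to $q_j$ on $[\zeta_j,\zeta_{j+1})$, where
$$0=\zeta_0<\dots<\zeta_{\ell+1}=1,\qquad 0\le q_0\le\dots\le q_\ell<q_{\ell+1}=1.$$
Given a function $\phi(h,x)$, let $\Phi_{\ell+1}=\phi(h,\cdot)$ and
$$\Phi_j(x)=\zeta_{j+1}^{-1}\log\mathbf E_g\exp\big(\zeta_{j+1}\Phi_{j+1}(x+\sqrt{q_{j+1}-q_j}\,g)\big),\qquad V_\phi(q)=\mathbf E\,\Phi_0(\sqrt{q_0}\,g).$$
With $D_\ell=1-q_\ell$ and $D_{j-1}=D_j+\zeta_j(q_j-q_{j-1})$, put
$$S(q)=\frac12\Big(\frac{q_0}{D_0}+\sum_{j=1}^\ell\frac1{\zeta_j}\log\frac{D_{j-1}}{D_j}+\log D_\ell\Big),\qquad \mathcal P_\lambda(\phi)=\inf_q\{V_\phi(q)+\lambda S(q)\}.$$
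For $\lambda<1$ and $\beta=(\theta_1,\theta_2,\gamma,\chi,c,\kappa)\in\mathbb R^4\times(0,\infty)^2$, define
$$\phi_\beta(h,x)=\Lambda(\theta_1h+\theta_2x,\gamma,c)+\chi hx-\kappa(x^2-1+\lambda),$$
$$\Sigma_\lambda(t,\rho,b)=\inf_\beta\big\{\mathcal P_\lambda(\phi_\beta)-\theta_1t-\theta_2\sqrt{1-\lambda}\,b-\gamma\rho\big\}-\tfrac12\big(\lambda+\log(1-\lambda)\big),$$
$$\mathcal S_\lambda(t,\rho,d)=\inf_{0\le\tau<1}\big\{\Sigma_\lambda(t,\rho,\tau d)-\tfrac\lambda2\log(1-\tau^2)\big\}.$$
For $d,\bar d\ge0$ and $\rho=t^2+d^2+\bar d^2$, let
$$\mathcal E(t,d,\bar d)=\begin{cases}\mathcal S_\lambda(t,\rho,d)&\text{if }\lambda<1\text{ and }d^2\ge\lambda(d^2+\bar d^2),\\ \mathcal S_{1-\lambda}(t,\rho,\bar d)&\text{otherwise.}\end{cases}$$
Finally, set $J(t,d)=-\sup\{\mathcal E(t,d,\bar d):\bar d\ge0,\ \rho\le1\}$.

**Regime (D).** Let $J$ be the gauge of the convex set
$$K_\vartheta=\{(t,d)\in\mathbb R_+^2:t^2+\Theta(d)\le2\}.$$
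Here $\Theta(d)=d^2-\vartheta-\vartheta\log(d^2/\vartheta)$ for $d^2\ge\vartheta$, and $\Theta(d)=0$ otherwise. For $\vartheta=0$, read $\Theta(d)=d^2$.

**Theorem 1.1.** *Let $p\in[1,\infty]$.*

1. *In regimes (A), (B) and (C), for $\sigma$-a.e. $a$, the sequence $\Pi(W)$ satisfies an LDP in $\mathcal X$ with speed $s_n$ and good rate function $\mathcal I$.*
2. *In regime (D), every subsequence has a further deterministic subsequence along which this LDP holds for $\sigma$-a.e. $a$. However, if $\sigma=\bigotimes_n\sigma_n$, then for $\sigma$-a.e. $a$ the full sequence satisfies no LDP with speed $s_n$.*

The setting of [LRX] is regime (C) with $\lambda=0$ and $p<\infty$, where a simpler expression for the rate function is available.

**Corollary 1.2.** *In the same sense and with the same speed, $|W|$ and $\|W\|_\infty$ satisfy LDPs with good rate functions $r\mapsto J(0,r)$ and $t\mapsto\inf_dJ(t,d)$, respectively.*

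**Outline.** Section 2 states local upper and lower bounds, which are proved in Sections 3 and 4 and combined in Section 5. The supporting results are proved in Section 6 for $p<2$ and in Section 7 for $p\ge2$. Appendix A treats the perceptron.

### 1.5. Open Problems

1. We do not determine the optimal path in regime (C), or the set where the quenched and annealed rates agree.
2. In regime (B), the LDP for $\|W\|_\infty$ is degenerate at speed $s_n$, and its own speed remains to be found.
3. We do not address the third question of [LRX], which asks for a criterion covering general random vectors.

## 2. Main Technical Results

Below, $(t,d)\in\mathbb R_+^2$ and $r=\sqrt{t^2+d^2}$. The symbol $e$ denotes a unit vector of $\mathbb R^m$, padded with zeros when regarded as an element of $\mathbb R^k$. For an injection $\iota:\{1,\dots,m\}\to\{1,\dots,k\}$, let $W_\iota=(W_{\iota(j)})_{j\le m}$, and let $e^\iota\in\mathbb R^k$ be the copy of $e$ placed on these coordinates. In regime (D), $n$ runs along the subsequence given by Lemma 3.2.

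**Proposition 2.1.** *For $\sigma$-a.e. $a$, the sequence $|W|$ is exponentially tight with speed $s_n$, and for all $m,e,t,d$,*
$$\lim_{\varepsilon\downarrow0}\limsup_n\frac1{s_n}\log\max_\iota\mathbb P\big(|W_\iota-te|<\varepsilon,\ \big||W|-r\big|<\varepsilon\big)\le-J(t,d).\tag{2.1}$$

**Proposition 2.2.** *For $\sigma$-a.e. $a$, and for all $m,e,t,d$ and $\varepsilon>0$,*
$$\liminf_n\frac1{s_n}\log\mathbb P\big(\|W-te\|_\infty<\varepsilon,\ \big||W|-r\big|<\varepsilon\big)\ge-J(t,d).\tag{2.2}$$

In regime (C), both bounds follow from a two-dimensional statement. Write $W_{>1}=(W_2,\dots,W_k)$.

**Proposition 2.3.** *In regime (C), for $\sigma$-a.e. $a$, the pair $(W_1,|W_{>1}|)$ satisfies an LDP with speed $n$ and good rate function $J(|t|,d)$.*

Its proof uses the following result. Call a continuous function $\phi$ *admissible* if, for some constant $C$,
$$-C(1+h^2+x^2)\le\phi(h,x)\le C(1+h^2).$$

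**Theorem 2.4.** *Let $\phi$ be admissible, $k\ge1$ and $k/n\to\lambda\in[0,\infty)$. For independent standard Gaussians $h_i\in\mathbb R$ and $g_i\in\mathbb R^k$,*
$$\frac1n\log\int_{\mathbb S^{k-1}}\exp\Big(\sum_{i=1}^n\phi(h_i,\langle g_i,z\rangle)\Big)\omega(dz)\to\mathcal P_\lambda(\phi)\quad\text{in probability.}$$

## 3. Upper Bound

We write $o_\varepsilon(1)$ for a quantity whose limit superior in $n$, in absolute value, vanishes as $\varepsilon\downarrow0$.

### 3.1. Preliminary Lemmas

The first three lemmas are proved in Section 6. In regime (A), set
$$F_n(v,c)=\frac1n\sum_{i=1}^n\Lambda\big(\sqrt n(av)_i,0,c\big),\qquad v\in\mathbb R^k.$$

**Lemma 3.1.** *In regime (A), the following hold for $\sigma$-a.e. $a$ and all $m,R,c$.*

1. *Uniformly over $|v|\le R$ and index sets $I$ of size $m$, we have $F_n(v,c)\le F(|v_I|,|v_{I^c}|,c)+o(1)$.*
2. *There are unit vectors $u=u^{(n)}\in\mathbb R^k$, vanishing in the first $m$ coordinates, such that $\|u\|_\infty\to0$ and $F_n(\theta_1e+\theta_2u,c)\to F(\theta_1,\theta_2,c)$ for all $e,\theta_1,\theta_2$.*

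In regimes (B) and (D) we have $\sqrt n\le s_n=o(n)$. Let $K=\{0\}\times[0,1]$ in (B) and $K=K_\vartheta$ in (D), and let $\|\cdot\|_K\in[0,\infty]$ be the gauge of $K$. In both regimes,
$$J(t,d)=\tfrac1p\big\|(t,\sqrt{d^2-\lambda\mu_p})\big\|_K^p,$$
with the value $\infty$ if $d^2<\lambda\mu_p$. Put $B=s_n^{1/p}n^{-1/2}a^{\mathsf T}$.

**Lemma 3.2.** *The following hold almost surely in regime (B). In regime (D), they hold almost surely along some further subsequence of any given subsequence.*

1. *For each $m$, the distance from $(|(Bx)_I|,|(Bx)_{I^c}|)$ to $K$ tends to zero, uniformly over $\|x\|_p\le1$ and $|I|=m$.*
2. *Given $(t,d)\in K$, $e$ and $\varepsilon>0$, there is $M$ with the following property. For all large $n$, some $x$ with $\|x\|_p\le1$ and at most $M$ nonzero coordinates satisfies $\|Bx-te\|_\infty<\varepsilon$ and $\big||Bx|-r\big|<\varepsilon$.*

Let $X_1,\dots,X_n$ be i.i.d. with density proportional to $e^{-|x|^p/p}$. Then $\mathbb E|X_1|^p=1$ and $\mathbb EX_1^2=\mu_p$. By [SZ], $Y$ has the law of $U^{1/n}n^{1/p}X/\|X\|_p$, where $U$ is independent and uniform on $[0,1]$. The factor multiplying $X$ lies within $\varepsilon$ of $1$, except with probability $e^{-c_\varepsilon n}$. Since $s_n=o(n)$, **in regimes (B) and (D) we may and do replace $Y$ by $X$** when proving Propositions 2.1 and 2.2.

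Let $L=(n/s_n)^{1/4}$, $X_i'=X_i\mathbf 1_{|X_i|\le L}$ and $X''=X-X'$. Split $W=W'+W''$ accordingly. Call a sequence of events *negligible* if $s_n^{-1}$ times its log-probability tends to $-\infty$.

**Lemma 3.3.** *In regimes (B) and (D), for any sequence $a$ and any $\varepsilon,A,u>0$, the events*
$$\{\|W'\|_\infty>\varepsilon\},\qquad\{\big||W'|^2-\lambda\mu_p\big|>\varepsilon\},\qquad\{|\langle W',W''\rangle|>\varepsilon,\ |W''|\le A\}$$
*are negligible. Moreover, $\limsup_n s_n^{-1}\log\mathbb P(\|X''\|_p^p\ge us_n)\le-u/p$.*

In regime (C), let $\bar D=n^{-1/2}|Y-aa^{\mathsf T}Y|$. For a function $\Psi$ of $(W,\bar D)$, put $\mathcal F_n(\Psi)=n^{-1}\log\mathbb Ee^{n\Psi}$.

**Lemma 3.4.** *In regime (C), there is a universal $c>0$ such that, if $\Psi$ is $L$-Lipschitz,*
$$\sigma_n\big(|\mathcal F_n(\Psi)-\mathbf E\mathcal F_n(\Psi)|>\varepsilon\big)\le2e^{-cn\varepsilon^2/L^2}.$$

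*Proof.* Since $|Y|\le\sqrt n$, the map $a\mapsto\mathcal F_n(\Psi)$ is $3L$-Lipschitz in the Hilbert–Schmidt norm. As $k<n$, the matrix $a$ can be realized as the first $k$ columns of a Haar element of $SO(n)$. Apply concentration of measure on $SO(n)$ [AGZ, §4.4]. ∎

### 3.2. Proof of the Upper Bound

*Regime (A).* Inserting the factor $\exp(-\frac cp(\|y\|_p^p-n))$, which is at least $1$ on the ball, gives
$$\mathbb Ee^{n\langle v,W\rangle}\le e^{nF_n(v,c)+o(n)}.\tag{3.1}$$
The unit sphere of $\mathbb R^k$ has $\varepsilon$-nets of size $(3/\varepsilon)^k=e^{o(n)}$. Together with (3.1) and Lemma 3.1(1), this gives exponential tightness.

Let $I$ be the range of $\iota$, and fix an $\varepsilon$-net of the unit sphere of $\mathbb R^{I^c}$. On the event in (2.1), some point $u$ of the net satisfies $\langle u,W\rangle\ge d-o_\varepsilon(1)$. For $\theta_1,\theta_2\ge0$, apply Chebyshev's inequality and (3.1) with $v=\theta_1e^\iota+\theta_2u$. By Lemma 3.1(1) and a union bound over the net, the left side of (2.1) is at most $F(\theta_1,\theta_2,c)-\theta_1t-\theta_2d$. Since $F$ is even in $\theta_1$ and in $\theta_2$, optimizing gives (2.1).

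*Regimes (B) and (D).* We have $W''=B(s_n^{-1/p}X'')$, so Lemma 3.2(1) gives $|W''|\le Cs_n^{-1/p}\|X''\|_p$. Exponential tightness follows from Lemma 3.3.

Fix $u>0$ with $u^p/p<J(t,d)$. Suppose that the event in (2.1) occurs and that $\|X''\|_p^p\le u^ps_n$. Outside negligible events,
$$|W_I''|=t+o_\varepsilon(1),\qquad|W''_{I^c}|^2=d^2-\lambda\mu_p+o_\varepsilon(1).$$
By Lemma 3.2(1), the point $(|W_I''|,|W_{I^c}''|)$ is within $o(1)$ of the compact set $uK$. For small $\varepsilon$, this contradicts the choice of $u$. By Lemma 3.3, the left side of (2.1) is therefore at most $-u^p/p$.

*Regime (C).* Here $|W|\le1$. For a unit vector $v$, let
$$\Psi_v=-L\big(|\langle v,W\rangle-t|+\big||W|-r\big|\big).$$
The law of $\mathcal F_n(\Psi_v)$ does not depend on $v$. By Proposition 2.3 and Varadhan's lemma, its mean has a limit $-J_L$, and $J_L\uparrow J(t,d)$ as $L\to\infty$.

There are at most $k^m$ injections. By Lemma 3.4 and Borel–Cantelli, $\max_\iota\mathcal F_n(\Psi_{e^\iota})\to-J_L$ almost surely. By equicontinuity in $(e,t,r)$, one null set serves all parameters and all integers $L$. The probability in (2.1) is at most $\exp(n\mathcal F_n(\Psi_{e^\iota})+2nL\varepsilon)$. Let $\varepsilon\downarrow0$ and then $L\to\infty$. ∎

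## 4. Lower Bound

### 4.1. Preliminary Lemmas

We use a form of the Gärtner–Ellis theorem with inequality constraints.

**Lemma 4.1.** *For each $n$, let $\mu_n$ be a measure, and let $U\in\mathbb R^i$ and $V\in[-1,\infty)^j$ be measurable functions on its space. Suppose that*
$$F(\theta,c)=\lim_n\frac1n\log\int e^{n(\langle\theta,U\rangle-\langle c,V\rangle)}d\mu_n$$
*is finite and differentiable on $\mathbb R^i\times(0,\infty)^j$. Let $E_n$ be events whose probability tends to one under each of the corresponding tilted probability measures. Then, for every $u\in\mathbb R^i$,*
$$\lim_{\varepsilon\downarrow0}\lim_n\frac1n\log\mu_n\big(E_n\cap\{|U-u|<\varepsilon,\ \max_lV_l<\varepsilon\}\big)=\inf_{\theta,c}\{F(\theta,c)-\langle\theta,u\rangle\},$$
*where the inner limit may be read as either $\liminf$ or $\limsup$.*

*Proof.* The upper bound is Chebyshev's inequality. For the lower bound, assume that the infimum $\Sigma$ is finite. Given $\delta\in(0,1)$, let $(\theta,c)$ minimize
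$$F(\theta,c)-\langle\theta,u\rangle+\tfrac\delta2(|\theta|^2+|c|^2)\quad\text{over }\{c_l\ge\delta\text{ for all }l\}.$$
Comparison with a fixed point gives $\delta(|\theta|+|c|)=O(\sqrt\delta)$.

By differentiability, under the tilted measure $(U,V)$ converges in probability to $(u',v')=(\nabla_\theta F,-\nabla_cF)$. Optimality gives $u'=u-\delta\theta$ and $v'_l\le\delta c_l$, with equality in the latter if $c_l>\delta$. Hence $(u',v')$ satisfies the constraints when $\delta$ is small. Since $v_l'\ge-1$, we also have $c_lv_l'\ge-\delta$ for every $l$.

Undoing the tilt bounds the inner limit inferior from below by
$$F(\theta,c)-\langle\theta,u'\rangle+\langle c,v'\rangle\ge\Sigma-j\delta.$$
Let $\delta\downarrow0$. ∎

### 4.2. Proof of the Lower Bound

We may assume that $J(t,d)<\infty$.

*Regime (A).* Take $u$ from Lemma 3.1(2), and regard $W$ as a function of $y\in\mathbb R^n$. We apply Lemma 4.1 with
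$$\mu_n=e^{-nv_p}dy,\qquad U=(\langle e,W\rangle,\langle u,W\rangle),\qquad V=(\|y\|_p^p/n-1)/p.$$
The limiting function is $F$, which is differentiable. Let $W^\perp$ be the component of $W$ orthogonal to $e$ and $u$, and let $E_n=\{|W^\perp|\le\varepsilon\}$.

To check the condition on $E_n$, let $v$ be a unit vector orthogonal to $e$ and $u$. The function $F$ is convex and even in each $\theta_j$. Hence Lemma 3.1(1) gives, uniformly in $v$,
$$F_n(\theta_1e+\theta_2u+\delta v,c)\le F\big(\sqrt{\theta_1^2+\delta^2},\sqrt{\theta_2^2+\delta^2},c\big)+o(1).$$
By differentiability and evenness, the first term on the right is $F(\theta_1,\theta_2,c)+o(\delta)$ as $\delta\downarrow0$. So, under the tilted measure, $\langle v,W\rangle>\varepsilon/2$ has exponentially small probability. A union bound over a $\frac12$-net verifies the condition.

Lemma 4.1 now provides a set of $\mu_n$-measure at least $e^{-nJ(t,d)-o(n)}$ on which $|W-te-du|<2\varepsilon$ and $\|y\|_p^p<(1+p\varepsilon)n$. Shrinking this set by the factor $(1+p\varepsilon)^{-1/p}$ places it in the ball. This costs at most $e^{-\varepsilon n}$ and moves $W$ by $O(\varepsilon)$. Since $\|u\|_\infty\to0$ and $\varepsilon$ is arbitrary, (2.2) follows.

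*Regimes (B) and (D).* Write $(t,\sqrt{d^2-\lambda\mu_p})=u(t_0,d_0)$, where $(t_0,d_0)\in K$ and $u^p/p=J(t,d)$. Let $x$ be given by Lemma 3.2(2) for $(t_0,d_0)$, and let $S$ be its support. The event
$$\{|X_i-us_n^{1/p}x_i|\le1\text{ for all }i\in S\}$$
has probability at least $\exp(-s_n(u^p/p+o(1)))$. On it, $W=uBx+\widetilde W+O(n^{-1/2})$, where $\widetilde W=n^{-1/2}a^{\mathsf T}X_{S^c}$ is independent of the event.

Without conditioning, $W''\to0$ and $W-\widetilde W\to0$ in probability. Lemma 3.3 therefore gives $\|\widetilde W\|_\infty\to0$ and $|\widetilde W|^2\to\lambda\mu_p$ in probability. Also, $\langle\widetilde W,Bx\rangle$ is centered with variance $O(1/n)$. This proves (2.2).

*Regime (C).* Let $A_n$ be the event that $(\langle e,W\rangle,|W|)$ is within $\varepsilon$ of $(t,r)$. By Proposition 2.3 and rotation invariance, $\mathbb P(A_n)\ge e^{-n(J(t,d)+\varepsilon)}$ with $\sigma_n$-probability tending to one.

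Replace $a$ by $aO$, where $O$ is a Haar rotation of $\mathbb R^k$ fixing $e$. This changes neither $\sigma_n$ nor $A_n$. Since $k\to\infty$, we have $\|W-\langle e,W\rangle e\|_\infty<\varepsilon$ with $O$-probability tending to one, uniformly in $Y$. By Fubini and Markov, with probability tending to one this inequality holds on at least half of $A_n$. As $\varepsilon$ is arbitrary,
$$\liminf_n\mathbf E\mathcal F_n(\Psi)\ge-J(t,d)\quad\text{for }\Psi=-L\big(\|W-te\|_\infty+\big||W|-r\big|\big).$$
By Lemma 3.4 and equicontinuity, the same bound holds almost surely for $\mathcal F_n(\Psi)$, simultaneously for all parameters. The probability in (2.2) is at least $e^{n\mathcal F_n(\Psi)}-e^{-nL\varepsilon}$. Take $L$ large. ∎

## 5. Proof of the Main Result

*Proof of Theorem 1.1.* The function $J$ has compact level sets, by Proposition 2.3 in regime (C) and by inspection otherwise. Put $\widetilde J(t,r)=J(t,\sqrt{r^2-t^2})$.

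For $0\le t'<t$, apply (2.2) with $e=(t'/t,\sqrt{1-t'^2/t^2})$, and apply (2.1) with $m=1$ and $t'$ in place of $t$. This shows that $\widetilde J(t',r)\le\widetilde J(t,r)$. By lower semicontinuity,
$$\mathcal I(w,r)=\sup_m\widetilde J(|w_{\le m}|,r),\tag{5.1}$$
so $\mathcal I$ is a good rate function on $\mathcal X$.

If $\Pi(W)$ is within $\varepsilon$ of $(w,r)$, then $|W_\iota-w_{\le m}|<\sqrt m\,\varepsilon$ for one of at most $k^m=e^{o(s_n)}$ injections. Thus (2.1) and (5.1) give the upper bound for small balls. Exponential tightness extends it to closed sets.

For the lower bound at $(w,r)$, set $t=|w|$. Choose $m$ and $e$ such that $|e_1|>\dots>|e_m|>0$ and $\|te-w\|_\infty$ is as small as desired. For small $\varepsilon$, the inequality $\|W-te\|_\infty<\varepsilon$ implies $\|[W]-te\|_\infty<\varepsilon$. Now apply (2.2).

It remains to prove the negative statement in regime (D). Write the first column of $a$ as a normalized Gaussian vector. This shows that $\max_i|a_{i1}|\ge\sqrt{3\log n/n}$ has probability at least $n^{-3/4+o(1)}$. Under the product measure, this event therefore occurs infinitely often almost surely. For such $n$, the sign symmetry of $Y$ gives
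$$\mathbb P(|W_1|\ge1)\ge\tfrac12\mathbb P\big(|Y_1|\ge s_n/\sqrt3\big)=\tfrac12\big(1-(3\log n)^{-1/2}\big)^n=e^{-s_n(1/\sqrt3+o(1))}.$$
An LDP for the full sequence would have rate function $\mathcal I$, by the subsequential LDP and uniqueness of rate functions. But $\mathcal I\ge1/\sqrt2$ on the closed set $\{|w_1|\ge1\}$, a contradiction. ∎

*Proof of Corollary 1.2.* Apply the contraction principle to $(w,r)\mapsto r$ and $(w,r)\mapsto|w_1|$, and use the monotonicity of $\widetilde J$ in $t$. ∎

## 6. Preliminary Lemmas: The Case $p<2$

### 6.1. A Gaussian Comparison

Realize $a$ through the polar decomposition $G=\sqrt n\,aT$ of a standard Gaussian $n\times k$ matrix. If $k=o(n)$, then $\|T-\mathrm{Id}\|\to0$ almost surely [V, §4.6]. All almost sure statements in this section come from summable failure probabilities, so they hold for every coupling $\sigma$.

For $L\ge0$, define
$$N_L(x)=\big\|(|x_i|-L)_+\big\|_{p'}=\sup_{\|y\|_p\le1}\{\langle x,y\rangle-L\|y\|_1\}.$$
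For unit vectors $v,v'$ and $|y|,|y'|\le1$, we have $|y\otimes v-y'\otimes v'|^2\le|v-v'|^2+|y-y'|^2$. The Sudakov–Fernique inequality allows a common deterministic drift. Combining it with Gaussian concentration shows that a standard Gaussian $n\times j$ matrix $G$ satisfies
$$\sup_{|v|\le1}N_L(Gv)\le\sqrt j+\mathbf EN_L(\mathbf g)+\delta\tag{6.1}$$
except with probability $e^{-\delta^2/2}$. Here $\mathbf g$ is standard Gaussian in $\mathbb R^n$.

### 6.2. Proof of Lemma 3.1

For bounded Lipschitz $f$, Gaussian concentration and a net of size $e^{o(n)}$ give
$$\sup_{|v|\le R}\Big|\frac1n\sum_if((Gv)_i)-\mathbf Ef(|v|g)\Big|\to0\quad\text{a.s.}\tag{6.2}$$
By separability, this holds for all $f$ and $R$ simultaneously.

Let $\varepsilon_L=\|(|g|-L)_+\|_{L^{p'}}$, so that $\mathbf EN_L(\mathbf g)\le\varepsilon_Ln^{1/p'}$. Apply (6.1), with $\delta=n^{1/(2p')}$, to $G$ and to all of its $m$-column submatrices. Since $N_{L+L'}(x+x')\le N_L(x)+N_{L'}(x')$, we obtain almost surely
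$$n^{-1/p'}N_{2RL}(Gv)\le\sqrt\vartheta\,|v_{I^c}|+2R\varepsilon_L+o(1),\tag{6.3}$$
uniformly over $|v|\le R$ and $|I|=m$. Because $\sqrt n\,av=GT^{-1}v$, both (6.2) and (6.3) also hold with $\sqrt n\,a$ in place of $G$.

Write $\Lambda(x)=\Lambda(x,0,c)$. Laplace's method gives $\Lambda(x)\sim C_c|x|^{p'}$ as $|x|\to\infty$, where $C_c=c^{1-p'}/p'$. Given $\varepsilon$ and $L$, there is therefore $M$ such that
$$\Lambda(x)\le\min(\Lambda(x),M)+(1+\varepsilon)C_c(|x|-2RL)_+^{p'}\quad\text{for all }x.$$
Apply (6.2) and (6.3) to the two terms, and let $L\to\infty$ and $\varepsilon\downarrow0$. This proves (1), and hence the upper bound in (2).

For the lower bound in (2), use $\Lambda\ge\min(\Lambda,M)$ and (6.2), and let $M\to\infty$. If $\vartheta=0$ this suffices, with $u$ constant on the last $k-m$ coordinates.

If $\vartheta>0$, obtain $u$ by setting the first $m$ entries of the first row of $a$ to zero and normalizing. Almost surely, this row has norm $(1+o(1))\sqrt{k/n}$ and entries of size $O(\sqrt{\log n/n})$. Thus $\|u\|_\infty\to0$, and the term $i=1$ of $F_n$ converges to $C_c|\sqrt\vartheta\,\theta_2|^{p'}$. The other terms are bounded below as before. ∎

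### 6.3. Proof of Lemma 3.2

*Regime (B).* Here $B=\sqrt{n/k}\,a^{\mathsf T}$ and $\mathbf E\|\mathbf g\|_{p'}=O(\sqrt{k_n^*})=o(\sqrt k)$. Each column of $a$ is a normalized Gaussian vector. By (6.1) with $j=1$, $L=0$ and $\delta=\varepsilon\sqrt k$, together with Hölder's inequality,
$$\sup_{\|x\|_p\le1}\|Bx\|_\infty\to0\quad\text{a.s.}$$
The first column of $B$ has norm tending to $1$ almost surely. Taking $x=(d,0,\dots,0)$ proves (2).

For (1), it remains to show that $|Bx|\le1+o(1)$ when $\|x\|_p\le1$. If $\lambda=0$, this follows by duality from (6.1) with $j=k$ and $L=0$.

If $\lambda>0$, concentration of measure shows that $B^{\mathsf T}B-\mathrm{Id}$ has entries tending to zero uniformly, almost surely. The bound therefore holds for vectors with at most $M$ nonzero coordinates. After removing the $M$ largest coordinates of $x$, the remainder has Euclidean norm at most $M^{1/2-1/p}$. Since $\|B\|=O(1)$, letting $M\to\infty$ proves (1).

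*Regime (D).* Here $B=T^{-1}G^{\mathsf T}/\sqrt{\log n}$, and we may discard $T$. Let $\xi_1,\dots,\xi_n$ be the rows of $G/\sqrt{\log n}$. The chi-square tail estimate gives
$$\operatorname{Prob}\big(|\xi_{i,I}|\ge t,\ |\xi_{i,I^c}|\ge d\big)=n^{-(t^2+\Theta(d))/2+o(1)}.$$
There are $n^{1+o(1)}$ pairs $(i,I)$. With probability tending to one, every point $(|\xi_{i,I}|,|\xi_{i,I^c}|)$ is therefore within $\varepsilon$ of $K$. The set $K$ is convex and is preserved by decreasing either coordinate, so the triangle inequality gives (1) in probability.

For (2), it suffices to treat the dense set of points with $d>0$ and $t^2+\Theta(d)<2$. Let $d_1=\max(d,\sqrt\vartheta)$. A given row has its first $m$ entries near $te$, and the norm of its remaining part near $d_1$, with probability at least $n^{-(t^2+\Theta(d))/2-o(1)}$. The number of such rows thus tends to infinity in probability.

The directions of their remaining parts are independent and uniform. Since $k\to\infty$, any fixed number of these parts are asymptotically orthogonal and have vanishing sup norm. Choose $M$ and weights $x_1,\dots,x_M\ge0$ with $\sum x_i=1$ and $d_1^2\sum x_i^2=d^2$. Placing these weights on the first $M$ such rows proves (2) in probability.

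Only countably many parameter values need to be checked. A diagonal argument and Borel–Cantelli give the required subsequence. ∎

### 6.4. Proof of Lemma 3.3

We have $n/L^2\gg s_n\ge\sqrt n$. Hoeffding's inequality and a union bound handle the first event.

For the second, note that $x\mapsto n^{-1/2}|a^{\mathsf T}x|$ is convex and $n^{-1/2}$-Lipschitz. Talagrand's convex concentration inequality [V, §5.2] shows that $|W'|$ deviates from its median by $\varepsilon$ with probability at most $4e^{-c\varepsilon^2n/L^2}$. Moreover, $\mathbb E|W'|^2\to\lambda\mu_p$.

For the third, condition on $X''$ and on all the $|X_i|$. Then $\langle W',W''\rangle$ is a Rademacher sum with variance at most $L^2|W''|^2/n$, and Hoeffding's inequality applies again.

Finally, for $0<\tau<1/p$,
$$\log\mathbb Ee^{\tau\|X''\|_p^p}\le n\,\mathbb E\big[e^{\tau|X_1|^p};|X_1|>L\big]\le Cs_nL^4e^{-cL^p}=o(s_n).$$
Apply Chebyshev's inequality and let $\tau\uparrow1/p$. ∎

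## 7. Preliminary Lemmas: The Case $p\ge2$

This section proves Proposition 2.3. For $p=2$, the pair $(W_1,|W_{>1}|)$ has density proportional to $d^{k-2}(1-t^2-d^2)^{(n-k)/2}$, and Laplace's method applies. From now on, let $p>2$.

### 7.1. Differentiability

**Lemma 7.1.** *The function $\beta\mapsto\mathcal P_\lambda(\phi_\beta)$ is finite, convex and differentiable.*

*Proof.* We have $\Lambda(0,\gamma,c)\le\Lambda(\theta,\gamma,c)\le C(1+|\theta|^{p'})$, where $p'<2$. Since $\kappa>0$, the function $\phi_\beta$ is admissible, locally uniformly in $\beta$. By Theorem 2.4, $\mathcal P_\lambda(\phi_\beta)$ is a finite limit of convex functions.

By (A.1) below, $V_{\phi_\beta}(q)=\mathbf E\mathcal L(\beta)$, where $\mathcal L(\beta)=\log\langle e^{\phi_\beta(h,x)}\rangle$ and $x$ is standard Gaussian under $\mathbf E\langle\cdot\rangle$. On a neighborhood of any given point,
$$|\mathcal L|\le A:=C(1+h^2+\langle x^2\rangle),$$
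and $\mathbf EA^2$ is bounded uniformly in $q$.

The function $\mathcal L$ is a log-Laplace transform. Its second derivative in a unit direction is therefore the variance of a variable $\xi$ under a tilted measure. For a fixed small $\delta$, the tilted mean of $e^{\delta|\xi|}$ is at most $2e^{2A}$. Hence this variance is at most $C(1+A)^2/\delta^2$.

It follows that the functions $\beta\mapsto V_{\phi_\beta}(q)$ are locally semiconcave, uniformly in $q$. The infimum $\mathcal P_\lambda(\phi_\beta)$ is then semiconcave. A convex semiconcave function is differentiable. ∎

### 7.2. Subsequential Limits

The triple $\mathbf U=(W_1,|W_{>1}|,\bar D)$ takes values in the compact set
$$\mathcal D=\{(t,d,\bar d)\in\mathbb R\times\mathbb R_+^2:t^2+d^2+\bar d^2\le1\}.$$
Every subsequence has a further subsequence along which $\mathbf E\mathcal F_n(\Psi(\mathbf U))$ converges for all $\Psi\in C(\mathcal D)$. Lemma 3.4 and Bryc's inverse Varadhan lemma [DZ, §4.4] then give an almost sure LDP for $\mathbf U$ along it. Its rate function, which we denote by $-\mathcal E'$, is deterministic and even in $t$.

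It suffices to prove that $\mathcal E'=\mathcal E$ for $t\ge0$. The limits are then independent of the subsequence, so the LDP holds along the full sequence. The contraction principle gives Proposition 2.3.

We work along the subsequence, and refine it when necessary to turn convergence in probability into almost sure convergence. Fix $t\ge0$ and $\rho\in[t^2,1]$, and put
$$f(d)=\mathcal E'\big(t,d,\sqrt{\rho-t^2-d^2}\big),\qquad 0\le d\le\sqrt{\rho-t^2}.$$
Set $f=-\infty$ for larger $d$. The function $f$ is upper semicontinuous.

**Lemma 7.2.** *Unless $f\equiv-\infty$, its unique maximizer is $d_0=\sqrt{\lambda(\rho-t^2)}$.*

*Proof.* We may assume $\rho>t^2$. The quantities $W_1$ and $|Y|$ depend only on $Y$ and the first column of $a$. Conditionally on these, the ratio $|W_{>1}|^2/(|W_{>1}|^2+\bar D^2)$ has the Beta law with parameters $\frac{k-1}2$ and $\frac{n-k}2$. It differs from $\lambda$ by more than $\varepsilon$ with probability at most $e^{-2c_\varepsilon n}$, for some $c_\varepsilon>0$ and all large $n$.

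Consider the event that $(W_1,|Y|^2/n)$ lies in a small box around $(t,\rho)$. By Fubini, Markov and Borel–Cantelli, the part of this event on which the ratio deviates has relative $\mathbb P$-measure at most $e^{-c_\varepsilon n}$ for all large $n$. Apply the LDP and shrink the box. This gives $f(d)\le\max f-c_\varepsilon$ whenever $|d^2/(\rho-t^2)-\lambda|>\varepsilon$. ∎

### 7.3. Comparison with the Perceptron

Let $\lambda<1$, and write $\Sigma(b)=\Sigma_\lambda(t,\rho,b)$. As an infimum of affine functions, $\Sigma$ is concave and upper semicontinuous. For $0\le b\le d$, put
$$\Xi(b,d)=\tfrac\lambda2\log(1-b^2/d^2),$$
with $\Xi=0$ if $\lambda=0$ or $b=0$.

**Lemma 7.3.** *For $b\ge0$,*
$$\Sigma(b)\le\max_{d\ge b}\{f(d)+\Xi(b,d)\}.$$
*Equality holds if $\lambda>0$. If $\lambda=0$, then $\Sigma(b)\ge f(b)$.*

*Proof.* *Step 1: the Gaussian model.* Let $\mathbf h\in\mathbb R^n$ and $G\in\mathbb R^{n\times(k-1)}$ be independent and standard Gaussian. On pairs $(y,z)\in\mathbb R^n\times\mathbb S^{k-2}$, consider the measure $\mu_n=e^{-nv_p}dy\,\omega(dz)$ and the functions
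$$U=\frac1n\big(\langle\mathbf h,y\rangle,\ \langle Gz,y\rangle,\ |y|^2,\ \langle\mathbf h,Gz\rangle\big),\qquad V=\Big(\frac{\|y\|_p^p/n-1}p,\ \frac{|Gz|^2}n-1+\lambda\Big).$$
For $p=\infty$, restrict $y$ to the cube and omit $V_1$.

Integrating out $y$ shows that the Laplace transform in Lemma 4.1 is the partition function of Theorem 2.4 with potential $\phi_\beta$. By convexity, its almost sure convergence for rational $\beta$ implies convergence for all $\beta$. Let
$$M_n(\varepsilon)=\mu_n\big(|U-(t,\sqrt{1-\lambda}\,b,\rho,0)|<\varepsilon,\ \max_lV_l<\varepsilon\big).$$
Lemmas 4.1 and 7.1 give
$$\lim_{\varepsilon\downarrow0}\lim_n\frac1n\log M_n(\varepsilon)=\Sigma(b)+c_\lambda,\qquad c_\lambda=\tfrac12\big(\lambda+\log(1-\lambda)\big).\tag{7.1}$$
Shrinking $y$ as in Section 4.2, we may replace the constraint on $V_1$ by $y\in\mathbb B_p^n$.

*Step 2: change of variables.* Put $\hat{\mathbf h}=\mathbf h/|\mathbf h|$ and $\xi=G^{\mathsf T}\hat{\mathbf h}$. Take the polar decomposition $G-\hat{\mathbf h}\xi^{\mathsf T}=a'T$. Then $a=(\hat{\mathbf h},a')$ is Haar distributed, and $a$, $T$ and $\xi$ are independent. The vector $\xi$ is standard Gaussian, and $T^2$ is Wishart with $n-1$ degrees of freedom.

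If $z$ has law $\omega$, then the direction $u=Tz/|Tz|$ has density
$$|Tz|^{k-1}/\det T,\qquad\text{where }|Tz|=|T^{-1}u|^{-1},\tag{7.2}$$
with respect to $\omega$. We use two standard facts about Wishart matrices. First, $|T^{-1}u|^{-2}\sim\chi^2_{n-k+1}$ for each fixed $u$. Second, $\det T^2$ is a product of independent variables $\chi^2_{n-1},\dots,\chi^2_{n-k+1}$. The second fact gives
$$\frac1n\log\frac{((1-\lambda)n)^{(k-1)/2}}{\det T}\to\frac\lambda2\log(1-\lambda)-\frac12\int_0^\lambda\log(1-x)\,dx=c_\lambda.\tag{7.3}$$
We also have the identities
$$\langle\mathbf h,Gz\rangle=|\mathbf h|\langle\xi,z\rangle,\qquad|Gz|^2=|Tz|^2+\langle\xi,z\rangle^2,$$
$$\langle Gz,y\rangle=\sqrt n\big(|Tz|\langle u,W_{>1}\rangle+\langle\xi,z\rangle W_1\big).$$

*Step 3: upper bound.* On the set defining $M_n(\varepsilon)$, these identities give
$$W_1=t+o_\varepsilon(1),\qquad|Tz|^2\le(1-\lambda+\varepsilon)n,$$
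and, if $b>0$, also $\langle u,W_{>1}\rangle\ge b-o_\varepsilon(1)$. By (7.2) and (7.3), the density of $u$ on this set is at most $e^{n(c_\lambda+o_\varepsilon(1))}$.

For $0<b'\le|W_{>1}|$, the cap $\{u:\langle u,W_{>1}\rangle\ge b'\}$ has measure at most $(1-b'^2/|W_{>1}|^2)^{(k-2)/2}$. For larger $b'$ it is empty. Integrate over $y$ using the LDP upper bound, and let $\varepsilon\downarrow0$. Comparison with (7.1) gives the asserted inequality.

*Step 4: lower bound.* Suppose either that $\lambda>0$, $d\ge b$ and $\Xi(b,d)>-\infty$, or that $\lambda=0$ and $d=b$. Let $A_n$ be the set of pairs $(y,u)$ such that $y\in\mathbb B_p^n$ and $(\mathbf U,\langle u,W_{>1}\rangle)$ is within $\varepsilon$ of $(t,d,\sqrt{\rho-t^2-d^2},b)$. The LDP lower bound and the formula for the measure of a spherical band give
$$(\mathbb P\otimes\omega)(A_n)\ge e^{n(f(d)+\Xi(b,d))-o(n)}.$$
When $\lambda=0$, this uses only that a cap of fixed radius has measure $e^{-O(k)}$.

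The set $A_n$ depends only on $a$. For each fixed $u$, with $(T,\xi)$-probability tending to one,
$$\big||Tz|^2/n-(1-\lambda)\big|<\varepsilon\quad\text{and}\quad|\langle\xi,z\rangle|<\varepsilon\sqrt n.$$
By Fubini and Markov, with probability tending to one these inequalities hold on at least half of $A_n$. On that half, the constraints defining $M_n(C\varepsilon)$ are satisfied, and the density (7.2) is at least $e^{n(c_\lambda-o_\varepsilon(1))}$. Now (7.1) gives $\Sigma(b)\ge f(d)+\Xi(b,d)$. ∎

### 7.4. Inversion

**Lemma 7.4.** *If $\lambda<1$ and $d\ge d_0$, then $f(d)=\mathcal S_\lambda(t,\rho,d)$.*

*Proof.* If $f\equiv-\infty$, then $\Sigma(0)=-\infty$ and the claim is clear. Assume otherwise.

Suppose first that $\lambda=0$, so that $d_0=0$. Lemmas 7.2 and 7.3 give $\Sigma(0)=f(0)>\Sigma(b)$ for $b>0$. By concavity, $\Sigma$ is strictly decreasing on the part of $\mathbb R_+$ where it is finite. If $\Sigma(b)>f(b)$, Lemma 7.3 provides $d>b$ with
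$$f(d)\ge\Sigma(b)>\Sigma(d)\ge f(d),$$
which is absurd. Hence $\Sigma=f$ on $\mathbb R_+$. Monotonicity and upper semicontinuity give $\mathcal S_0(t,\rho,d)=\Sigma(d)=f(d)$.

Now let $\lambda>0$. Lemma 7.3 gives $\mathcal S_\lambda(t,\rho,d)\ge f(d)$. For $d=d_0$, the choice $\tau=0$ gives equality. Let $d_+=\sup\{d:f(d)>-\infty\}$. For $d>d_+$, any $\tau$ with $\tau d>d_+$ shows that both sides equal $-\infty$.

It remains to treat $d_0<d\le d_+$. For $0<b<d_+$, let $D(b)\in(b,d_+]$ be a maximizer in Lemma 7.3. The smooth function $f(D(b))+\Xi(\cdot,D(b))$ touches the concave function $\Sigma$ from below at $b$. Hence $\Sigma$ is differentiable at $b$, and
$$\Sigma'(b)=-\frac{\lambda b}{D(b)^2-b^2}.$$
A differentiable concave function is $C^1$. So $D(b)$ is unique and depends continuously on $b$.

As $b\downarrow0$, we have $f(D(b))\ge\Sigma(b)\ge f(d_0)-o(1)$, so $D(b)\to d_0$ by Lemma 7.2. As $b\uparrow d_+$, we have $D(b)\to d_+$. Every $d\in(d_0,d_+)$ therefore equals $D(b)$ for some $b$, and $\tau=b/d$ gives equality.

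Finally, for $d=d_+$, note that $\Sigma(b)-\Xi(b,d_+)\le f(D(b))$. Let $b\uparrow d_+$ and use upper semicontinuity. ∎

*Proof of Proposition 2.3.* Lemma 7.4 identifies $\mathcal E'$ with $\mathcal E$ when $\lambda<1$ and $d^2\ge\lambda(d^2+\bar d^2)$.

In the remaining case, $\lambda>0$ and $\bar d^2\ge(1-\lambda)(d^2+\bar d^2)$. Replace the last $k-1$ columns of $a$ by a uniformly random orthonormal basis of the orthogonal complement of its range. The result is a Haar frame of size $n-k+1\ge2$, and the replacement exchanges $|W_{>1}|$ and $\bar D$. The arguments of this section used $k\to\infty$ only when $k/n$ has a positive limit. They therefore apply to the new frame with $1-\lambda$ in place of $\lambda$, and give $\mathcal E'(t,d,\bar d)=\mathcal S_{1-\lambda}(t,\rho,\bar d)$. ∎

## Appendix A. The Spherical Perceptron

We prove Theorem 2.4. Throughout, $\langle\cdot\rangle$ denotes a Gibbs average, and $R_{ij}=\langle z^i,z^j\rangle$ denotes the overlap of two independent samples.

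### A.1. Cascades and Overlap Identities

We use two standard facts. See [P, Chapter 2], and also [O1, §2] for the form stated here.

**(P1)** Let $(v_\alpha)_{\alpha\in\mathbb N^\ell}$ be the Ruelle cascade with parameters $\zeta_1<\dots<\zeta_\ell$, and let $\alpha\wedge\alpha'$ be the length of the common prefix. Attach independent marks to the vertices, identically distributed on each level. Let $X_\ell(\alpha)$ be a function of the marks on the path to $\alpha$. Define $X_{j-1}=\zeta_j^{-1}\log\mathbf E_je^{\zeta_jX_j}$, where $\mathbf E_j$ integrates the mark at level $j$, and assume that these quantities are finite. Given the root mark, $\log\sum_\alpha v_\alpha e^{X_\ell(\alpha)}$ has mean $X_0$ and variance at most $C(\zeta)$. Two samples from the reweighted cascade satisfy $\alpha^1\wedge\alpha^2\ge j$ with averaged probability $1-\zeta_j$.

**(P2)** Suppose that a limit in law of overlap arrays satisfies the Ghirlanda–Guerra identities
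$$m\,\mathbf E\langle fR_{1,m+1}^l\rangle=\mathbf E\langle f\rangle\,\mathbf E\langle R_{12}^l\rangle+\sum_{i=2}^m\mathbf E\langle fR_{1i}^l\rangle$$
for all $m\ge2$, $l\ge1$ and continuous functions $f$ of the first $m$ samples' overlaps. Then $R_{12}\ge0$. Let $\hat q$ be its quantile function. Whenever paths $q^{(i)}$ converge to $\hat q$ in $L^1$, the associated cascade arrays $(q^{(i)}_{\alpha^j\wedge\alpha^{j'}})_{j\ne j'}$ converge in law to $(R_{jj'})_{j\ne j'}$. This rests on Panchenko's ultrametricity theorem.

Let $\nu$ be a probability measure on the unit ball of a Hilbert space, and let $\mathbf g$ be the isonormal Gaussian process. Define
$$\mathcal V_\phi(\nu)=\mathbf E\log\langle e^{\phi(h,x)}\rangle,\qquad x=\mathbf g(z)+\sqrt{1-|z|^2}\,g,$$
where the bracket integrates over $z\sim\nu$ and $g$. If $\nu_q$ is the cascade with overlaps $q_{\alpha\wedge\alpha'}$, then (P1) gives
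$$V_\phi(q)=\mathbf E\mathcal V_\phi(\nu_q).\tag{A.1}$$

For admissible $\phi$, we have $\langle\phi\rangle\le\log\langle e^\phi\rangle\le C(1+h^2)$. The logarithm is thus bounded in $L^2$, uniformly in $\nu$. By the Efron–Stein inequality, the log-partition function has variance $O(n)$, so it suffices to study its mean.

Suppose that $\phi_j\to\phi$ pointwise, with a common admissibility constant. Then $\langle e^{\phi_j}\rangle-\langle e^\phi\rangle\to0$ in probability, uniformly in $\nu$. The $L^2$ bound gives
$$\sup_\nu|\mathcal V_{\phi_j}(\nu)-\mathcal V_\phi(\nu)|\to0.\tag{A.2}$$
Replacing the $n$ potentials one at a time, we may therefore **assume that $\phi\in C_c^\infty$**.

For bounded continuous $\psi$, the moments of $\langle e^\psi\rangle$ are averages of continuous functions of finitely many off-diagonal overlaps. Approximate the logarithm by polynomials, and then use (A.2). This shows that, if the overlap arrays of $\nu_N$ converge as in (P2), then
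$$\lim_N\mathbf E\mathcal V_\psi(\nu_N)=\lim_iV_\psi(q^{(i)})\quad\text{for every admissible }\psi.\tag{A.3}$$

**Lemma A.1.** *The functional $V_\phi$ is Lipschitz in $L^1$, and so extends to all nondecreasing $q:[0,1)\to[0,1]$. If $\int_u^1\hat q\ge\int_u^1q$ for all $u$, then $V_\phi(\hat q)\le V_\phi(q)$.*

*Proof.* Let $(x_j)$ be the Gaussian random walk with variances $q_j$, with its transitions tilted by $e^{\zeta_{j+1}(\Phi_{j+1}-\Phi_j)}$. Differentiating the recursion in $x$ shows that $\Phi_j'(x_j)$ is a bounded martingale. Differentiating it in $q_j$ gives
$$\partial_{q_j}V_\phi=-\tfrac12(\zeta_{j+1}-\zeta_j)\,\mathbf E\,\Phi_j'(x_j)^2.$$
The expectations are bounded, nonnegative and nondecreasing in $j$. For paths on a common partition, both claims follow by linear interpolation and summation by parts. The general case follows by averaging over fine partitions. ∎

Let $H_l$, $l\ge1$, be independent Gaussian fields on the sphere with covariance $\langle z,z'\rangle^l$. Given a large parameter $N$, set $s=N^{7/16}$ and $\epsilon=N^{-1/4}$. For $y\in[0,3]^{\mathbb N}$, we add the perturbation $s\sum_l2^{-l}y_lH_l$ to a Hamiltonian independent of these fields. Write $Z(y)$ for the partition function and $\mathsf F(y)=\mathbf E\log Z(y)$. By Jensen's inequality, $0\le\mathsf F(y)-\mathsf F(0)\le Cs^2=o(N)$. With $e_l$ the $l$-th coordinate vector, let
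$$\Delta_l(y)=\mathsf F(y+\epsilon e_l)+\mathsf F(y-\epsilon e_l)-2\mathsf F(y).$$

**Lemma A.2.** *Suppose that $\mathbf E|\log Z(y)-\mathsf F(y)|=O(\sqrt N)$ uniformly in $y$. If $y^{(N)}\in[1,2]^{\mathbb N}$ satisfies $\Delta_l(y^{(N)})=O(\sqrt N)$ for each $l$, then every limit of the overlap arrays at $y^{(N)}$ satisfies the Ghirlanda–Guerra identities.*

*Proof.* Put $\tau=\epsilon s2^{-l}$ and $\bar H=\mathbf E\langle H_l\rangle$. Then
$$\log\langle e^{\pm\tau(H_l-\bar H)}\rangle=\log Z(y\pm\epsilon e_l)-\log Z(y)\mp\epsilon\,\partial_l\mathsf F(y).$$
By convexity of $\mathsf F$, the positive part of this quantity has mean at most $\Delta_l+O(\sqrt N)$. Jensen's inequality gives
$$\mathbf E\langle|H_l-\bar H|\rangle=O(\sqrt N/\tau)=o(s).$$
Gaussian integration by parts in $\mathbf E\langle f\,(H_l(z^1)-\bar H)\rangle$ now yields the identities. ∎

### A.2. Lower Bound

Assume $\lambda>0$, take $N=n$, and let the $y_l$ be independent and uniform on $[1,2]$. Let $\mathsf F_{i,j}$ be the mean perturbed log-partition function in dimension $i\le k$ with $j\le n$ patterns, averaged over $y$. Let $\nu_{i,j}$ be the Gibbs measure. Adding a pattern gives
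$$\mathsf F_{i,j+1}-\mathsf F_{i,j}=A_{i,j}:=\mathbf E\mathcal V_\phi(\nu_{i,j}).$$

To remove a dimension, let $f$ be the Boltzmann weight on $\mathbb S^{i-1}$. Let $\mathcal Rf(\xi)$ be its average over the equator orthogonal to $\xi$. Take $\xi=\mathbf g+\sqrt\delta\,\mathbf g'$, with $\mathbf g,\mathbf g'$ independent standard Gaussian vectors. Rotation invariance gives $\mathsf F_{i-1,j}=\mathbf E\log\mathcal Rf(\xi)$.

Let $\gamma_\delta$ be the $N(0,\delta)$ density, and let $\varrho_i\sim\sqrt{i/2\pi}$ be the density at zero of a coordinate on $\mathbb S^{i-1}$. Then
$$\mathcal Rf(\xi)=\frac{|\xi|}{\varrho_i}\lim_{u\downarrow0}\int\gamma_u(\langle\xi,z\rangle)f\,d\omega.$$
Jensen's inequality in $\mathbf g'$ and Fatou's lemma give
$$\mathsf F_{i-1,j}\le\mathbf E\log\frac{|\xi|}{\varrho_i}+\mathbf E\log\int\gamma_\delta(\langle\mathbf g,z\rangle)f\,d\omega.$$
With $\psi_\delta=\log(\sqrt{2\pi(1+\delta)}\,\gamma_\delta)$, this reads
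$$\mathsf F_{i,j}-\mathsf F_{i-1,j}\ge B_{i,j}-o_i(1),\qquad B_{i,j}:=-\mathbf E\mathcal V_{\psi_\delta}(\nu_{i,j}),$$
where the error tends to zero as $i\to\infty$. Both $A_{i,j}$ and $B_{i,j}$ are bounded. For the quadratic function $\psi_\delta$, each step of the recursion is a Gaussian integral, and one finds $V_{\psi_\delta}(q)=-S(q/(1+\delta))$.

Since $0\le\partial_l\mathsf F\le C4^{-l}s^2$, the mean of $\sum_l\Delta_l(y)$ over $y$ is $O(\epsilon^2s^2)=o(\sqrt N)$. The concentration hypothesis of Lemma A.2 follows from bounded differences and Gaussian concentration. So that lemma applies outside a set of $y$ of vanishing measure, uniformly in $(i,j)$. Passing to convergent subsequences and using (A.3) and Lemma A.1, we obtain
$$\liminf_n\min_{i,j}(A_{i,j}+\lambda B_{i,j})\ge\inf_q\big\{V_\phi(q)+\lambda S(q/(1+\delta))\big\}\ge\mathcal P_\lambda(\phi)-C\delta.$$

Let $I_t\sim1+\operatorname{Bin}(k-1,t)$ and $J_t\sim\operatorname{Bin}(n,t)$ be independent. Then
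$$\frac d{dt}\mathbf E\mathsf F_{I_t,J_t}\ge n\,\mathbf EA_{I_t,J'_t}+(k-1)\,\mathbf E\big[B_{I'_t,J_t}-o_{I_t'}(1)\big],$$
where $I_t'\sim2+\operatorname{Bin}(k-2,t)$ and $J_t'\sim\operatorname{Bin}(n-1,t)$. For $0<t<1$, the laws of $I_t'$ and $J_t'$ are within $o(1)$ of those of $I_t$ and $J_t$ in total variation. Integrating over $t$ and letting $\delta\downarrow0$ gives $\liminf\mathsf F_{k,n}/n\ge\mathcal P_\lambda(\phi)$.

### A.3. Upper Bound

Assume $\lambda>0$, take $N=k$, and fix a path $q$ with $\ell\ge1$. Let $\eta$ be a step function on the same partition, with values $0\le\eta_0\le\dots\le\eta_\ell$. Let $X_\eta(\alpha)\in\mathbb R^k$ be a Gaussian field on the cascade with covariance $k\eta_{\alpha\wedge\alpha'}\mathrm{Id}$.

Let $\mathsf F(t,\eta,y)$ be the mean log-partition function with respect to $\omega\otimes v$ of the following Hamiltonian: a Poisson number of patterns with mean $tk$, the perturbation, and the term $\langle X_\eta(\alpha),z\rangle-k\eta_\ell/2$.

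*Step 1: the initial condition.* We claim that
$$\frac1k\mathsf F(0,\eta,0)+\frac12\int\eta q\le S(q)+\frac1k\log\big(C_q\sqrt k(1+\eta_\ell)\big).\tag{A.4}$$
The spherical mean of $e^{\langle X,\cdot\rangle}$ increases with the radius. Comparing with an $N(0,(bk)^{-1}\mathrm{Id})$ vector restricted to the outside of the unit ball gives, for $b\ge1$,
$$\int e^{\langle X,z\rangle}d\omega\le Cb\sqrt k\,\exp\Big(\frac{|X|^2}{2bk}+\frac k2(b-1-\log b)\Big).$$
Set $b_0=1/D_0\ge1$ and $b_j=b_{j-1}+\zeta_j(\eta_j-\eta_{j-1})$, and take $b=b_\ell$. By (P1), up to twice the error term in (A.4),
$$\frac2k\mathsf F(0,\eta,0)\le b_\ell-1-\log b_\ell-\eta_\ell+\frac{\eta_0}{b_0}+\sum_{j=1}^\ell\frac1{\zeta_j}\log\frac{b_j}{b_{j-1}}.$$
Subtract $2S(q)$. Since $b_0D_0=1$ and $\log x\le x-1$, the logarithms sum to
$$\sum_{j=1}^\ell\Big(\frac1{\zeta_j}-\frac1{\zeta_{j+1}}\Big)\log(b_jD_j)\le1-b_\ell D_\ell+\sum_{j=1}^\ell\big[D_j(\eta_j-\eta_{j-1})-b_{j-1}(q_j-q_{j-1})\big].$$
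Now substitute $D_j=1-\zeta_jq_j-\int_{\zeta_j}^1q$. The terms involving the $b_j$ telescope, and the total is $-\int\eta q$. This proves (A.4).

*Step 2: the contact point.* Fix $\delta>0$. Maximize
$$\frac1k\mathsf F(t,\eta,y)+\frac12\int\eta q-t\big(V_\phi(q)+\delta\big)-\sum_l2^{-l}\big(y_l-\tfrac32\big)^2\tag{A.5}$$
over $t\in[0,1/\lambda]$, all $\eta$, and $y\in[1,2]^{\mathbb N}$. Applying (A.4) to $q$ plus a small constant shows that the maximum is attained, with $\eta$ bounded uniformly in $k$.

The perturbation changes $\mathsf F/k$ by $o(1)$, so each maximizing $y_l$ tends to $3/2$. Maximality then gives $\Delta_l\le2^{1-l}k\epsilon^2\le\sqrt k$ for large $k$. By (P1), bounded differences for the Poisson family of patterns, and Gaussian concentration for the root fields, $\log Z$ has variance $O(k)$. Thus Lemma A.2 applies at the maximizers.

Suppose that the maximizing $t$ is positive along a subsequence. Refine it so that the overlap arrays converge, with quantile function $\hat q$. The left derivative in $t$ is nonnegative, so (A.3) gives
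$$V_\phi(\hat q)\ge V_\phi(q)+\delta.\tag{A.6}$$
On the other hand, we may increase $\eta_j,\dots,\eta_\ell$ by a common amount. Maximality and Gaussian integration by parts give
$$\mathbf E\langle R_{12}\mathbf 1_{\alpha^1\wedge\alpha^2\ge j}\rangle\ge\int_{\zeta_j}^1q.$$
By (P1), the event in the indicator has probability $1-\zeta_j$. Rearrangement therefore gives $\int_u^1\hat q\ge\int_u^1q$ at each $u=\zeta_j$. Between these points the left side is concave and the right side is affine, so the inequality holds for all $u$. Lemma A.1 now contradicts (A.6).

Hence the maximum occurs at $t=0$ for large $k$, and it is at most $S(q)+o(1)$ by (A.4). Evaluate (A.5) at $t=1/\lambda$, $\eta=0$ and $y\equiv3/2$. Since $\phi$ is bounded, the Poisson number of patterns can be replaced by $n$. Letting $\delta\downarrow0$ gives $\limsup\mathsf F_{k,n}/n\le V_\phi(q)+\lambda S(q)$. This proves Theorem 2.4 for $\lambda>0$.

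*Step 3: the case $\lambda=0$.* Jensen's inequality bounds the mean free energy from below by $\mathbf E\phi(h,g)$. This is at least $\mathcal P_0(\phi)$, as constant paths tending to $1$ show.

Jensen's inequality applied to $\mathbf E\log\mathcal Rf(\xi)$ shows that the mean free energy is nondecreasing in $k$. Its limit superior is therefore at most $\inf_{\lambda'>0}\mathcal P_{\lambda'}(\phi)\le\mathcal P_0(\phi)$. ∎
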